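\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Existence of the spectral gap for non-symmetric elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $L=\Delta+b$ on a noncompact manifold $M$ of bounded geometry, where $b$ need not be a gradient. We prove that exponential ergodicity implies the $L^2$ spectral gap for every bounded $b$ if and only if $M$ is Gromov hyperbolic. In particular, on hyperbolic manifolds Wang's criterion $\limsup_{\rho\to\infty}L\rho<0$ remains valid for bounded drifts without symmetry. On $\R^d$, $d\ge2$, the criterion is false, and we find exactly where it breaks down: the gap of $\Delta-\nabla\sqrt{1+|x|^2}$ survives all perturbations $Z$ of the drift with $\limsup|Z(x)|\log^2|x|\le\kappa$ if and only if $\kappa<\Gamma(1/4)^4/(16\pi)$. Sharp thresholds are also obtained for potentials of power growth and for the logarithmic Sobolev inequality.
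\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a connected, noncompact, complete Riemannian manifold of dimension $d\ge2$ and of bounded geometry: the injectivity radius is positive, and the curvature tensor and each of its covariant derivatives are bounded. We write $\rho(x,y)$ for the distance, fix $o\in M$, and put $\rho(x)=\rho(o,x)$. For a smooth vector field $b$, let $X_t$ and $P_t$ be the diffusion and the semigroup generated by $L=\Delta+b$.

We call $L$ \emph{exponentially ergodic} if there are $r,\lambda>0$ such that
\begin{equation}\label{E}
\E^x e^{\lambda\tau_r}<\infty\quad\text{for all }x\in M,\qquad \tau_r=\inf\{t:\rho(X_t)\le r\}.
\end{equation}
Then there is a unique invariant probability measure $\mu=p\,dx$, with $p$ smooth and positive, and $P_t(x,\cdot)\to\mu$ exponentially fast in total variation \cite{DMT}. We say that $L$ has a \emph{spectral gap} if the norm $\|P_t-\mu\|$ on $L^2(\mu)$ decays exponentially. Set
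\[
\lambda_1=\inf\{\mu(|\nabla f|^2): f\in C^1(M),\ \mu(f)=0,\ \mu(f^2)=1\}.
\]
It\^o's formula gives $\frac{d}{dt}\mu((P_tf)^2)=-2\mu(|\nabla P_tf|^2)$ for bounded $f$. Hence $\|P_t-\mu\|\le e^{-\lambda_1t}$, and the Poincar\'e inequality $\lambda_1>0$ implies the spectral gap.

For $b=\nabla V$, Wang \cite{W} proved that $\lambda_1>0$ as soon as
\begin{equation}\label{Wang}
\limsup_{\rho(x)\to\infty,\ x\notin\operatorname{cut}(o)}L\rho(x)<0 .
\end{equation}
This was later absorbed into a general principle: for symmetric diffusions, exponential ergodicity, the spectral gap and $\lambda_1>0$ are equivalent \cite{BCG,CGZ}.

Condition \eqref{Wang} makes sense for any $b$, and it always implies \eqref{E}. But if $b$ is not a gradient, then $p$ is unknown, and the passage to $L^2(\mu)$ is a recognized difficulty, see \cite[\S3.2]{EGZ}. The positive results of \cite{Mo,MW,HKR} rest on a two-point contraction of the drift, or of a reference drift, at large distances. Bounded drifts do not have this property. In the other direction, Kontoyiannis and Meyn \cite{KM}, using an example of H\"aggstr\"om \cite{H}, showed that a geometrically ergodic Markov chain can fail to have an $L^2$ gap. Our first result shows that for elliptic operators the answer is decided by the geometry of $M$. Recall that $M$ is \emph{Gromov hyperbolic} if there is a constant $n$ such that each side of any triangle of minimal geodesics lies within distance $n$ of the union of the other two.

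\begin{theorem}\label{T1}
$(1)$ If $M$ is Gromov hyperbolic, $b$ is bounded and $L$ is exponentially ergodic, then $\lambda_1>0$.

$(2)$ If $M$ is not Gromov hyperbolic, there is a bounded smooth $b$ such that $L$ is exponentially ergodic and $\|P_t-\mu\|=1$ for all $t>0$.
\end{theorem}

For instance, on the universal cover of a compact manifold with infinite fundamental group, the principle above extends to all bounded drifts exactly when that group is word hyperbolic.

\begin{corollary}\label{C1}
If $M$ is Gromov hyperbolic and $b$ is bounded, then \eqref{Wang} implies $\lambda_1>0$.
\end{corollary}

On $\R^d$ much more is true than Theorem \ref{T1}(2) asserts. The gap of the simplest operator satisfying \eqref{Wang} can be destroyed by a perturbation that vanishes at infinity, and the critical size can be computed. Put
\begin{equation}\label{kappa}
\kappa_*=\frac18\Big(\int_0^\pi\frac{d\varphi}{\sqrt{\cos(\varphi/2)}}\Big)^2=\frac{\Gamma(1/4)^4}{16\pi}=3.4375\ldots
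\end{equation}

\begin{theorem}\label{T2}
Let $L=\Delta-\nabla\sqrt{1+|x|^2}+Z$ on $\R^d$, $d\ge2$, and $\kappa=\limsup_{|x|\to\infty}|Z(x)|\log^2|x|$. If $\kappa<\kappa_*$, then $\lambda_1>0$. There is a smooth $Z$ with $\kappa=\kappa_*$ such that $\|P_t-\mu\|=1$ for all $t>0$, although $L|x|\to-1$.
\end{theorem}

\begin{remark}
1) The gap is lost when $p$ is nearly constant along long stretches of the flow of $b$. This is the continuous form of the long one-way paths in \cite{H,KM}. In the language of Freidlin and Wentzell \cite{FW}, the most likely route from $o$ to such a stretch overshoots it and comes back with the flow. On a hyperbolic manifold, Ancona's inequality forbids this.

2) On $\R^d$, a perturbation of size $\delta$ lets the most likely route turn by about $\sqrt\delta$ on each dyadic scale, along a spiral. (Slow logarithmic spirals are familiar from John's work \cite{J} on nearly isometric maps.) At distance $r$ there are about $\log r$ scales, so a turn through the angle $\pi$ needs $\delta\asymp\log^{-2}r$.
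\end{remark}

Section 2 contains the proofs of Theorem \ref{T1} and Corollary \ref{C1}. Theorem \ref{T2} is a special case of Theorem \ref{T3}, proved in Section 3. The letters $c,C$ denote positive constants that may change from line to line.

\section{Proofs}

We use the following consequences of bounded geometry. Unit balls have comparable volumes, and volume grows at most exponentially. Harnack's inequality holds uniformly on unit balls for $\Delta+b-q$ and for its adjoint, if $b$ and $q$ are bounded \cite[Theorem 8.20]{GT}. If $\bar f(y)$ denotes the volume average of $f$ on $B(y,1)$, then
\begin{equation}\label{LP}
\int_{B(x,R)}(f-\bar f(y))^2\le C(R)\int_{B(x,R+1)}|\nabla f|^2,\qquad \rho(x,y)\le R .
\end{equation}
Fix a maximal $1$-separated set $\mathcal N\subset M$.

\begin{lemma}\label{net}
Let $\mu=p\,dx$ be finite, with $|\log p(x)-\log p(y)|\le C_0(1+\rho(x,y))$. Suppose that $\mathcal S\subset\mathcal N$ and $\pi:\mathcal N\setminus\mathcal S\to\mathcal N$ satisfy $\rho(z,\pi z)\le T$, and $\sum_{\pi z=y}p(z)\le p(y)/4$ for all $y\in\mathcal N$. Then, with $C=C(M,C_0,T)$,
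\[
\mu(f^2)\le C\mu(|\nabla f|^2)+C\sum_{z\in\mathcal S}p(z)\bar f(z)^2,\qquad f\in C^1\cap L^2(\mu).
\]
If $\mathcal S$ is finite, then $\lambda_1>0$.
\end{lemma}

\begin{proof}
The sum $A=\sum_{\mathcal N}p(z)\bar f(z)^2$ is finite. By \eqref{LP}, $\mu(f^2)\le CA+C\mu(|\nabla f|^2)$ and
$\bar f(z)^2\le2\bar f(\pi z)^2+C\int_{B(z,T+2)}|\nabla f|^2$ for $z\notin\mathcal S$.
Multiplying the latter by $p(z)$ and summing gives
$A\le \sum_{\mathcal S}p\bar f^2+A/2+C\mu(|\nabla f|^2)$. For the last assertion, apply the inequality to $f-\bar f(o)$ and use \eqref{LP} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(1)]
The function $\E^xe^{\lambda\tau_r}$ solves $Lh=-\lambda h$ on $\{\rho>r\}$. Modify it in $B(o,r+1)$ to a smooth positive function $h$ on $M$. Choose a smooth $q\ge0$, $q\not\equiv0$, supported in $B(o,r+2)$, such that
\[
(L-q)h\le-\lambda h\quad\text{on }M .
\]
Harnack's inequality and interior estimates give $|\nabla\log h|\le C$. Let $G$ be the Green function of $L-q$ with respect to volume.

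We use Ancona's theorem (\cite[Theorem 5]{A1}, \cite[Ch.~V, \S\S5--6]{A2}). \emph{Let $M$ be Gromov hyperbolic and of bounded geometry, let $b,q$ be bounded, and suppose that $\Delta+b-q+\lambda$ has a positive supersolution for some $\lambda>0$. Then}
\begin{equation}\label{Anc}
G(x,z)\le C\,G(x,y)G(y,z)
\end{equation}
\emph{whenever $y$ lies on a minimal geodesic from $x$ to $z$, at distance at least $1$ from both.}

a) The process is recurrent, so $\int G(x,z)q(z)\,dz=\E^x[1-e^{-\int_0^\infty q(X_t)dt}]=1$. For the stationary process indexed by $\R$ and $f\ge0$, ergodicity gives in the same way
\[
\iint p(x)q(x)G(x,z)f(z)\,dz\,dx=\E\Big[f(X_0)\int_0^\infty q(X_{-t})e^{-\int_{-t}^0q(X_s)ds}dt\Big]=\mu(f).
\]
Thus $p(z)=\int p(x)q(x)G(x,z)\,dx$. By Harnack's inequality,
\begin{equation}\label{Go}
G(z,o)\asymp1,\qquad G(o,z)\asymp p(z),\qquad\rho(z)\ge r+3 .
\end{equation}

b) For $y\in M$ take a smooth $\rho_y$ with $|\rho_y-\rho(\cdot,y)|+|\nabla\rho_y|+|\Delta\rho_y|\le C$. For a small $\ve>0$ independent of $y$, the function $F=he^{-\ve\rho_y}$ satisfies $(L-q)F\le-\lambda F/2$. Hence $\int G(z,x)F(x)\,dx\le2F(z)/\lambda$. Restricting the integral to $B(y,1)$, we get $G(z,y)h(y)\le Ch(z)e^{-\ve\rho(y,z)}$ for $\rho(y,z)\ge2$. Since also $\int G(y,z)h(z)\,dz\le h(y)/\lambda$,
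\begin{equation}\label{GG}
\int_{\rho(y,z)\ge T}G(y,z)G(z,y)\,dz\le Ce^{-\ve T},\qquad T\ge2 .
\end{equation}

c) Let $T$ be large and $z\in\mathcal N$, $\rho(z)\ge T+r+5$. Take the point at distance $T$ from $z$ on a minimal geodesic to $o$, and let $y=\pi z\in\mathcal N$ be within distance $1$ of it. By \eqref{Anc} in both directions, Harnack's inequality and \eqref{Go},
\[
c\le G(z,o)\le CG(z,y),\qquad p(z)\le Cp(y)G(y,z).
\]
So $p(z)\le Cp(y)G(y,z)G(z,y)$, with $C$ independent of $T$. By \eqref{GG} and Harnack's inequality, $\sum_{\pi z=y}p(z)\le Ce^{-\ve T}p(y)$. For large $T$, Lemma \ref{net} applies with a finite $\mathcal S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By Kendall's formula \cite{K}, for large $r$ we have $\rho(X_t)\le\rho(x)+\sqrt2B_t-ct$ up to time $\tau_r$, where $B$ is a real Brownian motion. This implies \eqref{E}.
\end{proof}

For the converse we need a fact about detours due to Bonk \cite{B}. We include a proof. Put $\Lambda=24$.

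\begin{lemma}\label{detour}
Suppose $M$ is not Gromov hyperbolic. For arbitrarily large $n$ there are a minimal geodesic $I$, a point $y^0\in I$, and a path $\sigma$ of length at most $\Lambda n$ joining the ends of $I$, such that $\rho(y^0,\sigma)\ge n$.
\end{lemma}

\begin{proof}
In a triangle $abc$, let $n$ be the largest distance from a point of one side to the other two sides, attained at $y^0\in[a,b]$. This $n$ can be arbitrarily large. Take $x\in[a,y^0]$ at distance $3n$ from $y^0$, and $x'\in[a,c]\cup[b,c]$ within $n$ of $x$. If $\rho(a,y^0)<3n$, take $x=x'=a$. Define $z,z'$ in the same way with $b$ in place of $a$. Then $\rho(x',z')\le8n$.

If $x',z'$ lie on a common side, take $\sigma=xx'z'z$. Otherwise $x'\in[a,c]$ and $z'\in[b,c]$. Indeed, in the opposite arrangement
\[
\rho(b,y^0)+2n+\rho(x',c)\le\rho(b,c)\le\rho(b,y^0)-2n+\rho(z',c),
\]
so $\rho(z',c)>\rho(x',c)$, and by symmetry the reverse inequality holds too.

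If $\rho(x',c)\le6n$, take $\sigma=xx'cz'z$. If not, let $w\in[x',c]$ be at distance $6n$ from $x'$. Then $\rho(a,w)\ge\rho(a,y^0)+2n$. So $\rho(w,y^0)\ge2n$, and $w$ is within $n$ of a point $w'$ of $[y^0,b]$ or of $[b,c]$. Take $\sigma=xx'ww'$ or $\sigma=xx'ww'z'z$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(2)]
We construct an integrable $p>0$ and a field $j$ with $\dv j=0$, and put
\begin{equation}\label{pj}
b=(\nabla p+j)/p .
\end{equation}
Then $\Delta p-\dv(bp)=0$, so $\mu=p\,dx$ is a finite subinvariant measure. It is invariant if the diffusion does not explode. We normalize $\mu$ only in step d).

a) \emph{The density.} Take $I_k,y_k^0,\sigma_k,n_k$ as in Lemma \ref{detour}. Let $\Gamma_k$ be the closed curve formed by $I_k$ and $\sigma_k$, and let $w_k$ be a point of $\Gamma_k$ nearest to $o$. Of the two points of $I_k$ at distance $n_k/2$ from $y_k^0$, choose one, $y_k$, with $\rho(y_k,w_k)\ge n_k/2$.

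Let $\gamma_k$ be a unit speed path that follows a minimal geodesic from $o$ to $w_k$ and then covers all of $\Gamma_k$ except the open subarc of $I_k$ of radius $n_k/2$ about $y_k$. We can take its length at most $\rho(y_k)+4\Lambda n_k$. It stays at distance at least $n_k/4$ from $y_k$, because $\rho(x,w_k)\le\rho(x,y_k)$ for $x\in[o,w_k]$. With $\ve=1/(64\Lambda)$, define
\begin{gather*}
F_k(x)=r_k+\min_s\{\ve s+\rho(x,\gamma_k(s))\},\qquad H_k(x)=h_k+\rho(x,I_k),\\
h_k=r_k+\ve\rho(y_k)+n_k/8,\qquad\Phi=\inf_k\min\{F_k,H_k\}.
\end{gather*}
Here $r_1=0$ and $r_{k+1}=h_k+n_k$. We choose $n_1$ large and $n_k\ge100(r_k+D_k)$, where $D_k$ is the maximum of $\rho$ on the earlier curves. The constants in a)--c) do not depend on these choices.

We have $F_k,H_k\ge r_k+\ve\rho$. So the infimum is attained, $\Phi$ is $1$-Lipschitz, and $\ve\rho\le\Phi\le\rho$. Moreover
\begin{equation}\label{Phi}
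\Phi\le h_k-n_k/16\ \text{ on }\sigma_k,\qquad\Phi=H_k\ \text{ on }B_k:=B(y_k,n_k/64).
\end{equation}
The first statement follows from the length of $\gamma_k$. For the second, note that $H_k\le h_k+n_k/64$ on $B_k$, and that
\[
F_k(y_k)\ge r_k+\ve\rho(y_k)+(1-\ve)n_k/4\ge h_k+n_k/16 .
\]
The functions of index $>k$ are at least $h_k+n_k$. Those of index $<k$ are at least $\rho-D_k\ge F_k-r_k-D_k\ge F_k-n_k/100$.

Let $T=4/\ve$ and $\rho(x)\ge T$. If $\Phi(x)=F_k(x)$, move from $x$ to the minimizing point of $\gamma_k$ and then back along $\gamma_k$. Within distance $T$ we reach a point $x'$ with $\Phi(x')\le\Phi(x)-4$. The same is true if $\Phi(x)=H_k(x)$ and $\rho(x,I_k)\ge4$. In the remaining case, $x$ is within distance $4$ of
\[
Y=\bigcup_k\{\xi\in I_k:\Phi(\xi)=h_k\}.
\]
Let $\mathcal S$ consist of the points of $\mathcal N$ in $B(o,T)$ or within distance $4$ of $Y$. For other $z\in\mathcal N$, let $\pi z\in\mathcal N$ be within distance $1$ of $z'$.

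Take a smooth $\tilde\Phi$ with $|\tilde\Phi-\Phi|\le1$ and $|\nabla\tilde\Phi|\le2$, and put $p=e^{-K\tilde\Phi}$. Then $p(z)\le e^{-K}p(\pi z)$, and $\pi$ has fibres of bounded size. Fix $K$ so large that Lemma \ref{net} applies and $\sup_y\int e^{-K\ve\rho(x,y)/2}dx<\infty$.

b) \emph{The flux.} Orient $\Gamma_k$, and let $x_k$ be the initial point of $I_k$. Cut $I_k$ and $\sigma_k$ into arcs of length between $3$ and $4$. To each division point $\xi$ attach a smooth probability density $\phi_\xi$ supported in $B(\xi,1)$. To each arc from $\xi$ to $\xi'$ attach a field $j_\xi$ supported in $B(\xi,6)$ with $\dv j_\xi=\phi_\xi-\phi_{\xi'}$. Such fields, uniformly bounded in every $C^m$, are obtained by moving the bump along the arc in small steps in normal coordinates. Put
\[
j=\sum_ke^{-Kh_k}\sum_{\xi\in\Gamma_k}j_\xi .
\]
This field is smooth, and $\dv j=0$ because each $\Gamma_k$ is closed.

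Call $\xi\in\Gamma_k$ \emph{visible} if $\Phi(\xi)\ge h_k-n_k/32$. The other points contribute to $j$ a field of size at most $\ve'p$, where $\ve'=C\sum_k n_ke^{-Kn_k/32}$ is small when $n_1$ is large. If $\xi$ is visible, its arc lies in $I_k$ by \eqref{Phi}. Also $\rho(\xi)\ge\Phi(\xi)\ge n_k/11$, and $p\ge ce^{-Kh_k}$ on $B(\xi,10)$. So the union $A_k$ of the balls $B(\xi,6)$ over visible $\xi\in\Gamma_k$ is at distance at least $n_k/20$ from $A_1,\dots,A_{k-1}$. These balls have bounded overlap, since $I_k$ is minimal. Hence $|j|\le Cp$, and $b$ is bounded.

c) \emph{Exponential ergodicity.} The function equal to $\rho(x_k,\cdot)$ on $A_k$ is $40\Lambda$-Lipschitz on $\bigcup A_k$. Extend it to $M$ and approximate it within $1/4$ by a smooth $\psi$ with $|\nabla\psi|\le41\Lambda$. For visible $\xi$,
\[
\int j_\xi\cdot\nabla\psi=\int\psi(\phi_{\xi'}-\phi_\xi)\ge\tfrac12,
\]
so by \eqref{LP}
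\[
\int g^2j_\xi\cdot\nabla\psi\ge\tfrac14\bar g(\xi)^2-C\int_{B(\xi,7)}|\nabla g|^2 .
\]
Let $g\in C_c^\infty(\{\rho>T+1\})$. Each $z\in\mathcal S\setminus B(o,T)$ is within distance $8$ of a visible $\xi\in\Gamma_k$, for a $k$ with $p(z)\le Ce^{-Kh_k}$. Lemma \ref{net} and \eqref{LP} therefore give
\[
\mu(g^2)\le C\mu(|\nabla g|^2)+C\sum_ke^{-Kh_k}\sum_{\xi\in\Gamma_k\text{ visible}}\bar g(\xi)^2 .
\]
For small $\ve'$ it follows that $\int g^2j\cdot\nabla\psi\ge c\mu(g^2)-C\mu(|\nabla g|^2)$. Hence, for small $a>0$ and some $\lambda>0$,
\[
-\mu\big(e^{a\psi}g\,L(e^{-a\psi}g)\big)=\mu(|\nabla g|^2)-a^2\mu(g^2|\nabla\psi|^2)+a\int g^2j\cdot\nabla\psi\ \ge\ 2\lambda\mu(g^2).
\]
We may also assume $\mu(e^{2a\psi})<\infty$. Let $D$ be a smooth relatively compact open subset of $\{\rho>T+1\}$, with exit time $\tau_D$. The last inequality shows that $x\mapsto\PP^x(\tau_D>t)$ has norm at most $Ce^{-2\lambda t}$ in $L^2(e^{2a\psi}\mu)$. So the functions $\E^xe^{\lambda\tau_D}$ are bounded in this space, uniformly in $D$. They are positive solutions of $Lu=-\lambda u$ in $D$ and increase with $D$. By Harnack's inequality their limit is finite everywhere. This is \eqref{E}.

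d) \emph{Absence of the gap.} Let $f=(1-64\rho(\cdot,y_k)/n_k)^+$. By \eqref{Phi}, $p\asymp e^{-Kh_k-K\rho(\cdot,I_k)}$ on $B_k$. Hence $\mu(f^2)\asymp\mu(B_k)\asymp n_ke^{-Kh_k}\to0$. Since $b$ is bounded, $\sup_x\E^x\rho(x,X_t)<\infty$, so $|P_tf-f|\le C_t/n_k$. Thus
\[
\mu(fP_tf)-\mu(f)^2\ge(1-o(1))\mu(f^2)\qquad(k\to\infty),
\]
and $\|P_t-\mu\|=1$.
\end{proof}

\section{Spectral gap for non-symmetric operators on $\R^d$}

Let $d\ge2$ and $\alpha\ge1$. Let $U\in C^\infty(\R^d)$ satisfy, for large $|x|$,
\begin{equation}\label{U}
x\cdot\nabla U\ge c|x|^\alpha,\qquad|\nabla U|+|x|\,|\nabla^2U|\le C|x|^{\alpha-1}.
\end{equation}
It need not be convex or radial. For a smooth field $Z$ put
\[
L=\Delta-\nabla U+Z,\qquad\kappa(Z)=\limsup_{|x|\to\infty}\frac{|Z(x)|}{|\nabla U(x)|}\log^2|x| .
\]
If $\kappa(Z)<\infty$, then \eqref{Wang} holds and $L$ is exponentially ergodic. The main result of this section is as follows.

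\begin{theorem}\label{T3}
Consider any one of the following properties, with the indicated $\alpha$ and $s$.
\begin{enumerate}
\item $\lambda_1>0$, for $\alpha\ge1$ and $s=1$.
\item $L$ has a spectral gap, for $1\le\alpha<2$ and $s=2-\alpha$.
\item $\mu(f^2\log f^2)\le C\mu(|\nabla f|^2)$ whenever $\mu(f^2)=1$, for $\alpha\ge2$ and $s=1+\alpha/2$.
\end{enumerate}
The property holds if $\kappa(Z)<\kappa_*/s^2$. It fails for some smooth $Z$ with $\kappa(Z)=\kappa_*/s^2$. In case $(2)$, this $Z$ has $\|P_t-\mu\|=1$ for all $t>0$.
\end{theorem}

In all three cases $0<s\le\alpha$. We shall work in \emph{local coordinates at $y$}: $x=y+\xi/|\nabla U(y)|$. Write
\[
r=|y|,\qquad R=r^\alpha,\qquad e=\nabla U(y)/|\nabla U(y)|,\qquad W(\xi)=-\log p(x).
\]
Then $L=|\nabla U(y)|^2(\Delta_\xi+b)$. If $\kappa(Z)<\kappa'$ and $r$ is large, \eqref{U} gives
\begin{equation}\label{loc}
|b(\xi)+e|\le\theta+C|\xi|/R\quad\text{for }|\xi|\le cR,\qquad\theta=\kappa'/\log^2r .
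\end{equation}
By Harnack's inequality, $|W(\xi)-W(\xi')|\le C(1+|\xi-\xi'|)$ there. For a unit vector $v$ at angle $\varphi$ with $e$, put
\[
q=(e+v)/2,\qquad\sigma=\sigma(v)=|q|=\cos(\varphi/2).
\]
Note that $q\cdot e=q\cdot v=\sigma^2=(1+e\cdot v)/2$.

\begin{lemma}\label{cost}
Let $t\ge8$ and $\delta\le1/20$. Suppose that $|b+e|\le\delta$ on $B(0,3t)$, and that $p=e^{-W}$ solves $\Delta p=\dv(bp)$ there. Then, with $C=C(d)$,
\begin{align}
W(0)-W(-tv)&\le t(\sigma^2+\delta\sigma+C\delta^2)+Ct^{1/3}&&\text{for every unit }v,\label{up}\\
W(0)-W(-tv)&\ge t(\sigma^2-\delta\sigma-C\delta^2)-C\log t&&\text{for some unit }v.\label{low}
\end{align}
\end{lemma}

\begin{proof}
Here $L=\Delta+b$. Let $g=(1-t^{-2/3}|\xi|^2)^+$ and $\psi=g^3$. Then
\[
\Delta\psi-\delta|\nabla\psi|\ge3g|\nabla g|^2+3g^2\Delta g-\delta^2\psi\ge-(\delta^2+Ct^{-2/3})\psi .
\]
For $\phi=e^{q\cdot\xi}\psi$ we have
\[
(L-v\cdot\nabla)\phi=e^{q\cdot\xi}\big[\Delta\psi+(b+e)\cdot\nabla\psi+((b+e)\cdot q-\sigma^2)\psi\big]\ge-A\phi,
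\]
where $A=\sigma^2+\delta\sigma+\delta^2+Ct^{-2/3}$. The same holds for translates of $\phi$. So $J(u)=\int\phi(\xi-uv)p(\xi)\,d\xi$ satisfies $J'\ge-AJ$ on $[-t,0]$. By Harnack's inequality $\log J(u)=-W(uv)+O(t^{1/3})$. This proves \eqref{up}.

The convex set $K=\{P:|P|^2-e\cdot P+\delta|P|\le-1/t\}$ contains $q-kv$ for each unit $v$, where $k=\delta\sigma+10\delta^2+2/t$. Indeed, at that point the expression is at most $-k+k^2+\delta(\sigma+k)$. Let $G$ be a mollification at unit scale of $\xi\mapsto\min_{P\in K}P\cdot\xi$. It is concave and $\nabla G\in K$, so $Le^G\le-e^G/t$. Take a cutoff $\chi$ equal to $1$ on $B(0,t)$ and supported in $B(0,t+1)$. From $\int L(\chi e^G)p=0$ we obtain
\[
\frac1t\int_{|\xi|\le1}e^Gp\le C\int_{t\le|\xi|\le t+1}e^Gp .
\]
By Harnack's inequality, $p(0)\le Ct^de^{G(-tv)}p(-tv)$ for some $v$. Since $G(-tv)\le-t(\sigma^2-k)+C$, we get \eqref{low}.
\end{proof}

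\begin{lemma}\label{tail}
If $\kappa(Z)<\infty$, then $|\log p+U|\le C|x|^\alpha/\log^2|x|$ for large $|x|$.
\end{lemma}

\begin{proof}
We have $U\asymp|x|^\alpha$. For large $K$, the function $F=\exp(U-KU/\log^2U)$ satisfies $LF\le-cF/\log^2U$ near infinity. Hence $F/\log^2U$ is $\mu$-integrable near infinity. Harnack's inequality on balls of radius $|x|^{1-\alpha}$ gives $p\le|x|^C/F$, which is the upper bound.

For the lower bound, apply \eqref{up} in local coordinates at $x$, with $v=e$ and $t=|x|^{\alpha/2}$. For $x'=x-t\nabla U(x)/|\nabla U(x)|^2$ we have $U(x)-U(x')=t+O(1)$. So $\Psi=-\log p-U$ satisfies
\[
\Psi(x)-\Psi(x')\le C\,\frac{U(x)-U(x')}{\log^2U(x)} .
\]
Iterating until a fixed compact set is reached, we get $\Psi(x)\le C+C\int_2^{U(x)}du/\log^2u$.
\end{proof}

The next proposition says that below the threshold the density grows along the flow.

\begin{proposition}\label{descent}
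Let $0<s\le\alpha$ and $s^2\kappa(Z)<\kappa_*$. There are $c_0,K_0,r_0>0$ such that, if $r=|y|\ge r_0$ and $K_0r^{\alpha-s}\le T\le r^{\alpha-s/2}$, then in local coordinates at $y$
\[
W(\xi)\le W(0)-c_0T\qquad\text{for }|\xi+Te|\le c_0T .
\]
\end{proposition}

\begin{proof}
Fix $\kappa'\in(\kappa(Z),\kappa_*/s^2)$. By \eqref{kappa} there are small $a,\eta>0$ with
\begin{equation}\label{angle}
\int_0^{\pi-2a}\frac{d\varphi}{\sqrt{\cos(\varphi/2)+5\eta}}>s\sqrt{8\kappa'} .
\end{equation}
Constants may depend on $a$ and $\eta$. Put $\ve=\sin^2(a/2)$, $t_0=0$, $t_1=T/\ve$, and $t_{i+1}=(1+\eta)t_i$ for $i\ge1$. Stop at the first $t_i\ge R/\log^{3/2}r$, and call it $t^*$.

Build a unit speed polygon $\gamma:[0,t^*]\to\R^d$ with $\gamma(0)=0$ as follows. Its direction on $[t_i,t_{i+1}]$ is a vector $v$ given by \eqref{low}, applied with centre $-\gamma(t_i)$ and length $t_{i+1}-t_i$. Put
\[
D(t)=1-|\gamma(t)|/t,\qquad m(t)=\gamma(t)/|\gamma(t)|,\qquad w=\sigma(m)+5\eta .
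\]

a) \emph{The polygon is almost straight.} Let $t$ be one of the $t_i$, $i\ge1$, and $\delta=\theta+Ct/R$. Summing \eqref{low} along $\gamma$, and applying \eqref{up} to the chord, we get
\begin{equation}\label{chord}
\frac{t+e\cdot\gamma}2-\delta\int_0^t\sigma(\gamma')-\mathcal R\le W(0)-W(-\gamma(t))\le\frac{|\gamma|+e\cdot\gamma}2+\delta t\,\sigma(m)+\mathcal R,
\end{equation}
where $\mathcal R=C\delta^2t+Ct^{1/3}$. In particular $D$ is small if $K_0,r_0$ are large, so $m$ is well defined. Since $\int_0^t|\gamma'-m(t)|^2=2tD$,
\[
\frac1t\int_0^t\sigma(\gamma')\le\sigma(m)+\sqrt{D/2}\le\sigma(m)+\eta+\frac D{8\eta}.
\]
Thus $D\le4\delta(\sigma(m)+\eta)+Ct^{-2/3}$ at the vertices, for large $r$. Between two vertices, $tD(t)$ is nondecreasing and $m$ changes by at most $4\eta$. Hence
\begin{equation}\label{D}
D\le4\theta w+C(t/R+t^{-2/3})\qquad\text{on }[t_1,t^*].
\end{equation}
Also $(tD)'=1-\gamma'\cdot m=|\gamma'-m|^2/2\ge|\gamma|^2|m'|^2/2$. With a dot for the derivative in $\tau=\log t$, this reads
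\begin{equation}\label{turn}
(1-D)^2|\dot m|^2\le2(\dot D+D).
\end{equation}

b) \emph{It cannot turn around.} At $t=t^*$, Lemma \ref{tail} and Taylor's formula give $W(0)-W(-\gamma)=e\cdot\gamma+o(t)$ as $r\to\infty$. The left inequality in \eqref{chord} then gives $e\cdot\gamma\ge t-o(t)$. So $m(t^*)=e+o(1)$.

Let $t_*=\max\{t_1,\log^6r\}$. The interval $[t_*,t^*]$ has $\tau$-length at most $s\log r$, and $D\le C\log^{-3/2}r$ on it. Integrating over this interval, put $J=\int|\dot m|w^{-1/2}d\tau$. By \eqref{D} and an integration by parts,
\[
\int\frac Dw\,d\tau\le4\theta s\log r+C\log^{-3/2}r,\qquad\int\frac{\dot D}w\,d\tau\le C(1+J)\log^{-3/2}r .
\]
By \eqref{turn} and the Cauchy--Schwarz inequality,
\[
J^2\le s\log r\int\frac{|\dot m|^2}w\,d\tau\le8\kappa's^2+o(1)(1+J).
\]
So $J\le s\sqrt{8\kappa'}+o(1)$. By \eqref{angle}, the angle between $m(t_*)$ and $e$ is at most $\pi-2a$ for large $r$.

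If $t_1<t_*$, then \eqref{D} and \eqref{turn} show that $m$ moves by at most $C(\sqrt\theta+t^{-1/3})$ on each unit $\tau$-interval of $[t_1,t_*]$. The total is at most $CK_0^{-1/3}+o(1)$. Hence the first direction $v=m(t_1)$ makes an angle at most $\pi-a$ with $e$. That is, $\sigma^2=\sigma(v)^2\ge\ve$.

c) By the choice of $v$, $W(-t_1v)\le W(0)-t_1(\sigma^2-o(1))$ as $K_0,r_0\to\infty$. We also have
\[
\tfrac12\big(|v-\ve e|+e\cdot(v-\ve e)\big)\le\sigma^2-\ve\sigma^2+\ve^2/4\le\sigma^2-3\ve^2/4 .
\]
So \eqref{up} gives $W(-Te)\le W(-t_1v)+t_1(\sigma^2-3\ve^2/4+o(1))$. Therefore $W(-Te)\le W(0)-\ve T/2$, and Harnack's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} below the threshold]
Let $A_r=\{r\le|x|\le4r\}$ and $A_r'=\{r/2<|x|<8r\}$. Take $r^{1-\alpha}$ as the unit of length and $t_r=r^{2-2\alpha}$ as the unit of time. In these units the drift is bounded on $A_r'$, uniformly in $r$. By Aronson's estimate \cite{Ar}, the transition density of the process killed outside $A'_r$ is at most $Ce^{-|x-z|^2/C}$ at time $1$, and hence at most $C$ at all later times.

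Let $t=Nt_r$ with $Kr^{\alpha-s}\le N\le2Kr^{\alpha-s}$. For $X_0=x\in A_r$, let $\Omega$ be the event that $X$ stays in $A_r'$ up to time $t$ and
\[
|X_t-x+t\nabla U(x)|\le c_0t|\nabla U(x)| .
\]
By \eqref{loc} and the Gaussian tail of Brownian motion, $\PP^x(\Omega^c)\le Ce^{-cN}$ for large $r$. On $\Omega$, Proposition \ref{descent} with $T=t|\nabla U(x)|^2\asymp N$ gives $p(x)\le e^{-cN}p(X_t)$. For a given value of $X_t$, the possible starting points fill a set of volume at most $CN^d$ in our units. Fix $K$ so large that $CN^de^{-cN}\le1/20$. Then, for $r\ge r_1$, $x\in A_r$ and $f\ge0$,
\begin{equation}\label{move}
\PP^x(\Omega^c)\le\tfrac1{20},\qquad\int_{A_r}\E^x[f(X_t);\Omega]\,\mu(dx)\le\tfrac1{20}\mu(f1_{A_r'}).
\end{equation}

a) \emph{Case} (2). Here $\alpha-s=2\alpha-2$, so we may take $t=K$ for every $r$. We have
\[
(P_tf(x))^2\le2\PP^x(\Omega^c)P_tf^2(x)+2\E^x[f^2(X_t);\Omega].
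\]
Summing \eqref{move} over $r=4^kr_1$ gives $\|1_{\{|x|\ge r_1\}}P_t\|^2\le1/2$. The operator $1_{\{|x|<r_1\}}P_t$ is compact, since killing the process outside a large ball approximates it in norm by Hilbert--Schmidt operators. So $P_t$ has essential spectral radius less than $1$. As $P_t^nf\to\mu(f)$ for all $f\in L^2(\mu)$, the spectral radius of $P_t-\mu$ is less than $1$.

b) \emph{Cases} (1) \emph{and} (3). Take $N$ an integer and $0\le f\in C^1_c(A_r)$, and let $X$ be stationary. By \eqref{move} and stationarity,
\[
\tfrac9{10}\mu(f)\le\E|f(X_t)-f(X_0)|\le2N\,\E(f(X_0)-f(X_{t_r}))^+ .
\]
Only starting points in $A_r$ contribute to the last term. Paths leaving $A_r'$ before time $t_r$ contribute at most $CNe^{-cr^{2\alpha}}\mu(f)$. For the other paths, write $f(x)-f(z)$ as an integral along the segment, and use the Gaussian bound and Harnack's inequality for $p$. They contribute at most $CNr^{1-\alpha}\mu(|\nabla f|)$. Hence $\mu(f)\le Cr^{1-s}\mu(|\nabla f|)$ for large $r$. Applying this to $f^2$, we get
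\[
r^{2s-2}\mu(f^2)\le C\mu(|\nabla f|^2),\qquad f\in C_c^1(A_r).
\]
Now use a dyadic partition $\sum\chi_k^2=1$ with $|\nabla\chi_k|\le C2^{-k}$. The error terms are absorbed near infinity because $s>0$. So there is a ball $B$ such that
\begin{equation}\label{hardy}
\mu\big((1+|x|)^{2s-2}f^2\big)\le C\mu(|\nabla f|^2)+C\mu(f^21_B)
\end{equation}
for all $f\in C^1$ that are constant near infinity. For $s=1$, this and the Poincar\'e inequality on $B$ give $\lambda_1>0$.

In case (3), $2s-2=\alpha$. Partition $\R^d$ into cubes $Q$ of side comparable to $(1+|x|)^{1-\alpha}$. On each of them $p$ is constant up to a bounded factor, so the normalized restrictions of $\mu$ satisfy a uniform logarithmic Sobolev inequality. Summing, we obtain for $\mu(f^2)=1$
\[
\mu(f^2\log f^2)\le C\mu(|\nabla f|^2)+\sum_Q\mu(f^21_Q)\log\frac1{\mu(Q)} .
\]
By Lemma \ref{tail} and \eqref{hardy}, the last sum is at most $C\mu(|\nabla f|^2)+C$. Since $\lambda_1>0$ by case (1), Rothaus' lemma \cite[\S5.1]{BGL} removes the additive constant.
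\end{proof}

Sharpness comes from a local construction.

\begin{proposition}\label{spiral}
Let $\ve>0$, let $\delta>0$ be small in terms of $\ve$ and $d$, and let $\ell\ge1$. Let $u$ be smooth on the ball about $0$ of radius
\[
R_\delta=\ell\exp\big((1+\ve)\sqrt{\kappa_*/\delta}\big),
\]
with $|\nabla u-e|\le\delta^2$ for a unit vector $e$. Then there are a smooth $p>0$ and a smooth divergence-free $j$ on this ball such that $p-e^{-u}$ and $j$ have compact support,
\begin{equation}\label{adm}
|\nabla p+j+pe|\le(1+\ve)\delta p,
\end{equation}
and $\max p\le(1+\delta)\min p$ on some ball of radius $\ell$.
\end{proposition}

\begin{proof}
We choose $h>0$ small, then $\eta>0$ small, then $\delta$. Take $e=e_1$. The density will be a sum of $e^{-u}$, one term for each side of a polygonal spiral, and a last term that is constant on a ball.

a) \emph{Admissible gradients.} Put $\omega(t)=\min\{\delta t,\eta^2t^2\}$ and
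\[
\mathcal K=\{P:\ e\cdot P\ge0,\ |P|^2\le e\cdot P+\omega(\sqrt{e\cdot P})\}.
\]
This set is convex, and $B(e,\delta/2)\subset\mathcal K\subset B(0,2)$. Let $S$ be its support function. For a unit vector $v\ne-e$ put
\[
f(v)=\sigma^2-\omega(\sigma)\ge0,\qquad\mathcal C(v)=\{P\in\mathcal K:P\cdot v\ge f(v)\}.
\]
For $P\in\mathcal C(v)$, the identity $|P|^2-e\cdot P=|P-q|^2+(P-q)\cdot v$ gives
\[
|P-q|^2-\omega(\sigma)\le|P|^2-e\cdot P\le\omega(|P|).
\]
Consequently
\begin{equation}\label{cap}
|P-q|\le2\eta\sigma,\qquad0\le e\cdot P\le2\sigma^2,\qquad\big||P|^2-e\cdot P\big|\le(1+3\eta)\delta|P| .
\end{equation}

b) \emph{The spiral.} Let $v(\varphi)=e\cos\varphi+e_2\sin\varphi$ and $h'=h(1-2h)$. Define
\[
\varphi_0=0,\qquad\varphi_{i+1}=\varphi_i+h'\sqrt{8\omega_i},
\]
where $v_i=v(\varphi_i)$, $\sigma_i=\sigma(v_i)$, $\omega_i=\omega(\sigma_i)$. Write also $f_i=f(v_i)$ and $\mathcal C_i=\mathcal C(v_i)$. Then $(1-\eta)\sigma_i\le\sigma_{i+1}\le\sigma_i$. Stop at the first $N$ with $\sigma_N\le\delta/100$, so that $\sigma_N\ge\delta/200$. By \eqref{kappa},
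\begin{equation}\label{N}
Nh'\le\int_0^{\varphi_N}\frac{d\varphi}{\sqrt{8\omega(\cos(\varphi/2))}}\le\sqrt{\kappa_*/\delta}+\frac C\eta\log\frac1\delta .
\end{equation}
Put $\ell_i=\ell\delta^{-20}\exp(h(N-i))$ for $1\le i\le N$, and $\ell_0=\ell_1/\delta$. Define vertices by $z_{N+1}=0$ and $z_{i+1}=z_i+\ell_iv_i$. The total length is at most $2\ell_0$. By \eqref{N}, $2\delta^{-2}\ell_0\le R_\delta$.

Let $H=\delta^{-10}$, $a_0=u(z_0)+H$, $a_{i+1}=a_i+f_i\ell_i+H$, and
\begin{align*}
W_i(x)&=a_i+\min_{0\le t\le\ell_i}\{f_it+S(x-z_i-tv_i)\}\\
&=a_i+\max_{P\in\mathcal K}\{P\cdot(x-z_i)-\ell_i(P\cdot v_i-f_i)^+\}.
\end{align*}
The two expressions agree by the minimax theorem. The functions $W_i$ and $W_*=\min\{u,W_0,\dots,W_N\}$ are $2$-Lipschitz.

Where $W_i$ is differentiable, its gradient is the maximizing $P$. If this $P$ is not in $\mathcal C_i$, it maximizes $P\cdot(x-z_i)$ locally on $\mathcal K$, hence globally. Then $W_i(x)=a_i+S(x-z_i)\ge W_{i-1}(x)+H$, where $W_{-1}=u$. (For $i=0$ use $\nabla u\in\mathcal K$.) Therefore
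\begin{equation}\label{vis}
\nabla W_i\in\mathcal C_i\quad\text{a.e. on }\{W_i<W_*+H\}.
\end{equation}
Since $S(x)\ge e\cdot x+\delta|x|/2$, we have $W_i-u\ge(\delta/2-\delta^2)|x|-8\ell_0$. So the set in \eqref{vis} lies in $B(0,R_\delta/2)$.

c) \emph{The last side dominates near $0$.} We claim that
\begin{equation}\label{dom}
\min\{u,W_0,\dots,W_{N-1}\}\ge W_N+H\quad\text{on }B_*=B(0,\delta^4\ell_N).
\end{equation}
We have $W_N(0)\le a_N+f_N\ell_N$. So for $i<N$ and any $P\in\mathcal C_i$,
\begin{equation}\label{sum}
W_i(0)-W_N(0)\ge\sum_{k=i+1}^N\ell_k(P\cdot v_k-f_k)-NH .
\end{equation}
Take $P=\frac12(e+n\,v(\varphi_i+\vartheta))$, with $\vartheta=(1-h)\sqrt{8\omega_i}$ and $n=1+2(1-h)\omega_i$. Then $|P|^2-e\cdot P=(1-h+O(\eta))\omega_i$ and $e\cdot P=(1+O(\eta))\sigma_i^2$. So $P\in\mathcal K$.

For $k=i+m$ with $m\ge0$, we have $\omega_k\ge(1-2m\eta)\omega_i$, and $\varphi_k-\varphi_i$ lies between $(1-m\eta)mh'\sqrt{8\omega_i}$ and $mh'\sqrt{8\omega_i}$. Hence
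\begin{align*}
P\cdot v_k-f_k&=\tfrac12\big(n\cos(\varphi_k-\varphi_i-\vartheta)-1\big)+\omega_k\\
&\ge\omega_i\big[h+2mh'(2-2h-mh')-C(1+m)^3\eta\big].
\end{align*}
The case $m=0$ shows that $P\in\mathcal C_i$. The series $\sum_{m\ge1}\exp(-hm)\,m(2-2h-mh')$ has a nonnegative sum, because $h'\coth(h/2)\le2-2h$. Its terms change sign once, from positive to negative, so all its partial sums are nonnegative. For small $\eta$, the right side of \eqref{sum} is therefore at least $h\omega_i\ell_{i+1}/2-NH\ge\delta^3\ell_N$.

Next, $e\cdot v_0-f_0=\delta$ and $e\cdot v_k-f_k\ge-\varphi_k^2/4\ge-2k^2\delta$. Thus
\[
u(0)-W_N(0)\ge\sum_{k=0}^N\ell_k(e\cdot v_k-f_k)-2\delta^2\ell_0-(N+1)H\ge\ell_1/2 .
\]
The Lipschitz bounds now give \eqref{dom}.

d) \emph{Density and flux.} Let $\tilde W_i,\tilde W_*$ be mollifications at scale $H/100$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $(-\infty,1/4]$ and $\chi=0$ on $[1/2,\infty)$. With $P=\nabla\tilde W_i$, put
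\[
p_i=\chi\Big(\frac{\tilde W_i-\tilde W_*}H\Big)e^{-\tilde W_i},\qquad j_i=\dv\Big(p_i\,\frac{e\otimes P-P\otimes e}{|P|^2}\Big),
\]
the divergence acting on the second index. The tensor is antisymmetric, so $\dv j_i=0$. On the support of $p_i$, \eqref{vis} and the convexity of $\mathcal C_i$ give $P\in\mathcal C_i$. So $|P|\ge\delta/400$ there, and $|\nabla P|\le C/H$. Hence, on this support,
\[
\nabla p_i+j_i+p_ie=p_i\,\frac{e\cdot P-|P|^2}{|P|^2}\,P+O(\delta^8e^{-\tilde W_i}).
\]
Let $p^0=e^{-u}+\sum p_i$ and $j^0=\sum j_i$. Then $p^0\ge e^{-W_*-H/50}$. It follows that $e^{-\tilde W_i}\le p^0$, also where the cutoff is less than $1$. By \eqref{cap} and \eqref{N},
\begin{equation}\label{p0}
|\nabla p^0+j^0+p^0e|\le(1+4\eta)\delta p^0 .
\end{equation}
On $B_*$ we have $e^{-\tilde W_N}\le p^0\le2e^{-\tilde W_N}$ and $\nabla\tilde W_N\in\mathcal C_N$, by \eqref{dom}.

e) \emph{The flat piece.} Write $x=(x_1,x_2,x'')$. Put $\sigma=\sigma_N$, $A_1=\delta^4\ell_N/4$, $A=\delta A_1/10$ and $m_0=e^{-\tilde W_N(0)}$. Consider the box $|x_1|\le A_1$, $|x_2|\le3A$, $|x''|\le A$, which lies in $B_*$. On it, \eqref{cap} gives $\sigma/2\le\partial_2\tilde W_N\le2\sigma$ and
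\[
|\tilde W_N(x)-\tilde W_N(0,x_2,0)|\le2\sigma^2A_1+2\eta\sigma A\le0.21\,\sigma A .
\]
So in the box
\begin{equation}\label{box}
\begin{aligned}
p^0&\ge e^{1/\delta}m_0&&\text{if }x_2\le-A/2,\\
p^0&\le\delta m_0&&\text{if }x_2\ge A/2,\\
p^0&\ge e^{-\delta A/30}m_0&&\text{if }|x_2|\le5A/4 .
\end{aligned}
\end{equation}

We add a stream of density $m_0$ along the curve $x_2=g(x_1)=A\cos(\pi x_1/A_1)$, which has $|g'|\le\delta/3$. On $\R^{d-1}$ take a smooth $k\ge0$ with $|\nabla k|\le\delta/2$, $k(y)=0$ for $|y|\le A/100$, and $k(y)\ge\delta A/20$ for $|y|\ge A/8$. Let $\zeta(y)=\chi(2|y|/A)e^{-k(y)}$. Let $\chi_1(x_1)$ be a cutoff equal to $1$ for $|x_1|\le0.9A_1$ and to $0$ for $|x_1|\ge A_1$. Let $\chi_2(x_2)$ be a cutoff equal to $1$ for $x_2\ge-2A$ and to $0$ for $x_2\le-3A$. Put
\begin{gather*}
p^1=m_0\chi_1\,\zeta(x_2-g(x_1),x''),\qquad\Psi=m_0\chi_1\chi_2\int_{x_2-g(x_1)}^\infty\zeta(t,x'')\,dt,\\
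j^1=(\partial_2\Psi)e-(\partial_1\Psi)e_2 .
\end{gather*}
These are supported in the box, and $\dv j^1=0$. Apart from terms containing a derivative of a cutoff, $j^1=-p^1(e+g'e_2)$ and $|\nabla p^1|\le(1+\delta)\delta p^1/2$. The terms containing $\chi_1'$ or $\chi_2'$ are $O(m_0)$ and are supported in $\{x_2\le-A/2\}$. The term containing $\chi'$ is $O(m_0e^{-\delta A/20})$ and is supported in $\{|x_2|\le5A/4\}$. By \eqref{box},
\[
|\nabla p^1+j^1+p^1e|\le\delta p^1+\delta^2p^0 .
\]
Together with \eqref{p0}, this proves \eqref{adm} for $p=p^0+p^1$ and $j=j^0+j^1$. On the ball of radius $A/200\ge\ell$ about $(0,A,0)$, we have $p^1=m_0$ and $p^0\le\delta m_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} at the threshold]
Take $\kappa_k\downarrow\kappa_*/s^2$ and $\ve_k\downarrow0$ with $(1+\ve_k)\sqrt{\kappa_*/\kappa_k}<s$. Take points $y_k$ with $r_k=|y_k|$ growing rapidly. In local coordinates at $y_k$, apply Proposition \ref{spiral} to $u=U$, with
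\[
\ve=\ve_k,\qquad\delta=\kappa_k/\log^2r_k,\qquad\ell=r_k^{\alpha-s}\log r_k .
\]
For large $r_k$, the ratio $R_\delta/r_k^\alpha$ is bounded by a negative power of $r_k$. So the hypothesis $|\nabla u-e|\le\delta^2$ follows from \eqref{U}, and the balls can be taken disjoint.

Return to the original coordinates, multiplying $j$ by $|\nabla U(y_k)|$. Put $p=e^{-U}$ and $j=0$ outside the balls. Define $b$ by \eqref{pj}, and $Z=b+\nabla U$. By \eqref{adm}, $\kappa(Z)\le\kappa_*/s^2$. Harnack's inequality gives $\log p=-U+o(U)$, so $p$ is integrable and its normalization is $\mu$.

There are balls $B_k$ near $y_k$, of radius comparable to $r_k^{1-s}\log r_k$, on which $\max p/\min p\to1$. Moreover $\mu(B_k)\le\exp(-cr_k^\alpha)$. A bump function $f$ on $B_k$ with $\mu(f^2)=1$ satisfies
\[
\mu(|\nabla f|^2)\le C\,\frac{r_k^{2s-2}}{\log^2r_k},\qquad\mu(f)\to0,\qquad\mu(f^2\log f^2)\ge\log\frac1{\mu(B_k)}\ge cr_k^\alpha .
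\]
This disproves (1) for $s=1$, and (3) for $s=1+\alpha/2$. For $s=2-\alpha$, a process started in $B_k$ moves by $O(r_k^{\alpha-1})$ in probability during a fixed time $t$. This is negligible compared with the radius of $B_k$. Hence $\mu(1_{B_k}P_t1_{B_k})/\mu(B_k)\to1$, and $\|P_t-\mu\|=1$. In each case the first half of the theorem forces $\kappa(Z)=\kappa_*/s^2$.
\end{proof}

\begin{example}
Take $U=|x|^2/2$, so that $L$ is a perturbed Ornstein--Uhlenbeck operator. Consider all $Z$ with $\limsup|Z(x)|\log^2|x|/|x|\le\kappa$. They all preserve the logarithmic Sobolev inequality exactly when $\kappa<\kappa_*/4$, and the Poincar\'e inequality exactly when $\kappa<\kappa_*$. In contrast, by \cite{W} every gradient field $Z=o(|x|)$ preserves the Poincar\'e inequality.
\end{example}

\begin{example}
Take $U=(1+|x|^2)^{3/4}$. The threshold is $\kappa_*$ for the Poincar\'e inequality and $4\kappa_*$ for the spectral gap. So there is an operator $\Delta+b$ with smooth $b$ whose semigroup converges exponentially in $L^2(\mu)$ although $\lambda_1=0$.
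\end{example}

\end{document}
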